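# Hurwitz equivalence of arbitrary tuples of 3-braids: a finite criterion and PSPACE-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov gave a finite criterion for Hurwitz equivalence of tuples of 3-braids whose entries are all conjugate to $\sigma_1$. We give a finite criterion with no hypothesis on the entries: equivalent $k$-tuples of length at most $N$ are joined by Hurwitz moves through tuples of length at most $75kN$. We deduce that Hurwitz equivalence in $B_3$ is decidable in polynomial space. We also show that it is PSPACE-complete, already for quasipositive factorizations.

## 1. Introduction

A *Hurwitz move* replaces two consecutive entries $(a,b)$ of a tuple of group elements by $(aba^{-1},a)$, or does the inverse. Tuples joined by such moves are *Hurwitz equivalent*, written $\sim$.

Let $B_3=\langle\sigma_0,\sigma_1,\sigma_2\mid\sigma_2\sigma_1=\sigma_1\sigma_0=\sigma_0\sigma_2\rangle$ and $\delta=\sigma_2\sigma_1$. Every $X\in B_3$ has a unique normal form $U\delta^{-p}$, where $U$ is a positive word with no subword equal to $\delta$ [BKL]. Let $\ell(X)$ be the length of $U$. For a tuple, $\ell$ denotes the sum over the entries. A tuple is a *quasipositive factorization* of its product if every entry is conjugate to $\sigma_1$.

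### Previous results

- Orevkov [O1] found a finite set meeting every orbit of quasipositive factorizations of a given 3-braid; see also [VCM] for the modular group. In [O2] he identified the orbits with the components of an explicit finite graph. This decides Hurwitz equivalence in the quasipositive case. Degtyarev [De] had shown that there can be exponentially many orbits.
- Datta [Da] classified the factorizations of the full twist of $B_3$ into powers of positive half-twists. Zhang [Zh] classified the monodromy tuples in $SL_2(\mathbb Z)$ of torus fibrations over the sphere up to stabilization.
- For free groups, Magee and Puder [MP, §5.2], building on Culler [Cu], classify *incompressible* maps of surfaces by matchings of letters. Incompressibility means that no essential simple closed curve has trivial image.
- Liberman and Teicher [LT] proved that Hurwitz equivalence in $B_n$ is undecidable for $n\ge5$.

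To my knowledge, no algorithm was known for arbitrary tuples in $B_3$, and the complexity of the quasipositive case had not been determined.

### New results

**Theorem 1.** *Let $\mathbf X,\mathbf Y\in B_3^k$ be arbitrary, and let $N=\max(\ell(\mathbf X),\ell(\mathbf Y))$. Then $\mathbf X\sim\mathbf Y$ if and only if they are joined by Hurwitz moves through tuples $\mathbf Z$ with $\ell(\mathbf Z)\le75kN$.*

Hurwitz moves permute the exponent sums of the entries, and a braid is determined by its word $U$ and its exponent sum. So Theorem 1, like the main theorem of [O2], reduces equivalence to connectivity in an explicit finite graph. It applies to all tuples, including those with nodal, cuspidal or negative factors.

**Theorem 2.** *Hurwitz equivalence of tuples in $B_3$, given as words, is decidable and PSPACE-complete. It remains PSPACE-complete for pairs of quasipositive factorizations of the same braid. Hurwitz equivalence up to simultaneous conjugation is also decidable in polynomial space.*

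In particular, Orevkov's criterion cannot be replaced by a polynomial-time one unless P = PSPACE.

Theorem 1 comes from a statement about free products. Let a group $G$ act on a tree without inversions and with trivial edge stabilizers. Fix a vertex $o$ and put $|g|=d(o,go)$. Let $Q$ be an abelian group. The *length* of a tuple $((g_i,q_i))_i$ in $G\times Q$ is $\sum|g_i|$.

**Theorem 3.** *Two Hurwitz equivalent $k$-tuples in $G\times Q$ of length at most $N$ are joined by Hurwitz moves through tuples of length at most $75kN$.*

We represent tuples by transverse maps of planar surfaces, as in [Cu, Ka, MP], and use a diamond-lemma argument, as in [O2]. For general tuples the preimages of points contain essential closed curves, whose number must be controlled. The main step is Proposition 5: once one extra move is allowed, this number need never exceed its values at the two ends of a path.

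## 2. Charts

### 2.1. Definitions

A *target* is a pair $(K,M)$. Here $K$ is a connected aspherical CW complex, and $M$ consists of the midpoints of some 1-cells whose interiors meet no higher closed cell. Let $\widetilde K$ be the universal cover and $\widetilde M$ the preimage of $M$. The *dual tree* $T$ has the components of $\widetilde K\setminus\widetilde M$ as vertices and the points of $\widetilde M$ as edges. These components are simply connected. The group $\pi_1K$ acts on $T$, freely on the edges.

A *chart* is a map $f:S\to K$ such that $f$ and $f|_{\partial S}$ are transverse to $M$. Here $S$ is a compact connected oriented surface of genus zero with parametrized, possibly empty, boundary. The components of $f^{-1}(M)$ are the *curves* of the chart. Each is an *arc* or a *loop*. We identify charts that differ by orientation-preserving diffeomorphisms respecting the boundary parametrization, or by homotopies rel boundary through charts.

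An *elementary move* changes $f$ inside an interior disc that is mapped into an open 1-cell. Its effect on the curves is the birth of a small loop, the death of a small loop, or a saddle.

Charts that are homotopic rel boundary are joined by elementary moves. To see this, make the homotopy transverse to $M$, with time a Morse function on the preimage of $M$.

The curves are co-oriented and $S$ is oriented. Hence a saddle either turns two arcs into two arcs, or merges a loop with another curve, or is the inverse of such a merging.

### 2.2. Sums and jumps

A *placed chart* $A$ is a chart $f:S\to K$ together with a component $\widehat S_A$ of the pullback $S\times_K\widetilde K$. Let $H_A\le\pi_1K$ be the stabilizer of this component. Each point of $\widehat S_A$ lies over a vertex or an edge of $T$, and these form an $H_A$-invariant subtree $T_A$. The group $\pi_1K$ acts on placements, and $hA=A$ for $h\in H_A$.

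Let $p\in\widehat S_A$ and $q\in\widehat S_B$ be interior points over vertices $u$ and $v$. Join their images in $\widetilde K$ by a path following the geodesic $[u,v]$. Form the connected sum of the two surfaces at the projections of $p$ and $q$, and map the connecting tube along the projection of this path.

This gives a chart $D=A\#_{p,q}B$ with $d(u,v)$ loops in its tube. It does not change when one of the *feet* $p,q$ moves without crossing a curve. We place $D$ so that $\widehat S_D$ contains $\widehat S_A$ and $\widehat S_B$, with small discs removed. Then
$$H_D=\langle H_A,H_B\rangle,\qquad T_D=H_D\cdot(T_A\cup[u,v]\cup T_B).\tag{1}$$

If $u=v$, we call $D$ a *sum* and write $D=A+B$. Sums exist exactly when $T_A\cap T_B\neq\emptyset$. A *jump* replaces one sum of $A$ and $B$ by another. It preserves the number of loops, and by (1) it preserves $H_D$ and $T_D$. We write $\approx$ for the equivalence generated by jumps.

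More generally, suppose that $T_{A_1}\cup\dots\cup T_{A_s}$ is connected. Join the $\widehat S_{A_i}$ in the pattern of a spanning tree, using tubes whose two feet lie over a common vertex. Denote any resulting chart by $A_1+\dots+A_s$.

**Lemma 1.** *(a) Up to jumps, $A_1+\dots+A_s$ is independent of all choices.*

*(b) If $T_C$ meets $T_{A+B}$, then up to jumps $(A+B)+C$ is independent of all choices. Moreover, $(A+B)+C\approx hA+hB+C$ for every $h\in H_{A+B}$ for which the right side is defined.*

*Proof.* (a) Two systems of tubes are two spanning trees of a multigraph on $\{1,\dots,s\}$. One can be turned into the other by exchanging one edge at a time, and each exchange is a jump.

(b) Such an $h$ exists by (1). The placed chart $A+B=h(A+B)$ is a sum of $hA$ and $hB$, so (a) applies. ∎

**Lemma 2.** *Moving a foot of $A\#_{p,q}B$ across one curve changes the chart by one saddle. Every saddle that merges a loop with another curve arises in this way, from a tube containing just that loop, and its result is a sum $A+B$.*

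*Proof.* Suppose $p$ moves to $p'$ across a curve lying over an edge $e$. The two tubes differ by one loop, say with the tube at $p$ the longer. Its first loop lies over $e$.

Take a small disc containing $p$ and $p'$, together with an initial piece of the tube. This is an annulus mapped into an open 1-cell. In the first chart it contains an arc and a core loop. In the second it contains only an arc, which passes on the other side of the hole. The saddle joining the arc to the loop turns the first picture into the second. Two maps to an interval with the same boundary values and the same co-oriented curves are linearly homotopic through charts. This proves the first claim.

Conversely, a neighbourhood of the union of a merging loop and the disc supporting the saddle is an annulus of this form. The loop separates the surface because the genus is zero. ∎

**Lemma 3.** *A jump between charts with at most $r$ curves is a composition of saddles through charts with at most $2r$ curves.*

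*Proof.* Let the two charts be sums of $A$ and $B$.

*Claim.* Two points of $\widehat S_A$ over the same vertex $v$ are joined in $\widehat S_A$ by a path lying over the ball of radius $r$ about $v$. The same holds for $B$.

We use Stallings folds [St]. Let $\Gamma_0$ be the connected graph dual to the lifted curves in $\widehat S_A$. It has at most $r$ orbits of edges under $H_A$, and it maps equivariantly to $T$.

If two distinct edges $\varepsilon,\varepsilon'$ of $\Gamma_j$ have a common initial vertex and the same image in $T$, form $\Gamma_{j+1}$ by identifying $h\varepsilon$ with $h\varepsilon'$ for all $h\in H_A$. These two edges lie in different orbits, since $H_A$ acts freely on the edges of $T$. So the process stops after at most $r$ steps. The final map to $T$ is locally injective, hence injective.

We show by induction that two vertices of $\Gamma_0$ identified in $\Gamma_j$ are joined in $\Gamma_0$ by a path whose image stays within distance $j$ of their common image in $T$. The new identifications in $\Gamma_{j+1}$ are generated by those of the terminal vertices of $h\varepsilon$ and $h\varepsilon'$. Lift these two edges to $\Gamma_0$. Their initial vertices are identified in $\Gamma_j$, so they are joined by a path within distance $j$ of their image. Adding the two edges gives a path between the terminal vertices within distance $j+1$ of their image. Concatenating such paths with those given by the induction hypothesis completes the induction and proves the claim.

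Now let the feet of the two sums lie over $v$ and $v'$. The geodesic $[v,v']$ lies in $T_A\cap T_B$. Using the claim, move the foot on $A$, and then the foot on $B$, to points over $v$ adjacent to curves over the first edge of this geodesic. Move both feet across those curves. Repeat until $v'$ is reached, then use the claim to bring each foot to its final position. The tube never contains more than $r$ loops, and Lemma 2 finishes the proof. ∎

### 2.3. Removable loops

Cutting a chart $D$ along a loop $\lambda$ and capping both sides exhibits it as $A\#_{p,q}B$, with the feet over the two ends of an edge $e$. We write $D=[A,e,B]$. The triple is determined by $\lambda$ up to simultaneous translation. Note that $D$ is a chart of the form $A+O_e+B$, where $O_e$ is a sphere mapped into the 1-cell of $e$, with the equator as its only curve.

Call $\lambda$ *removable* if $T_A\cap T_B\neq\emptyset$. In that case put $D/\lambda=A+B$. This chart is defined up to jumps and has one loop fewer than $D$.

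**Lemma 4.** *Let $D=[A,e,B]$, with corresponding loop $\lambda$.*

*(a) If $\lambda$ is removable, then $H_{D/\lambda}=H_D$ and $T_{D/\lambda}=T_D$. A jump followed by a merging saddle takes $D$ to $D/\lambda$.*

*(b) Otherwise $T_D$ consists of pairwise disjoint "blocks" $hT_A$ $(h\in H_D/H_A)$ and $hT_B$ $(h\in H_D/H_B)$, together with edges $he$ $(h\in H_D)$ joining $hT_A$ to $hT_B$. In particular, the edges of $T_D$ leaving $T_B$ are the $he$ with $h\in H_B$.*

*Proof.* (a) The subtree $T_A\cup T_B$ contains both ends of $e$, so it contains $e$. The equalities now follow from (1). Say $e\subset T_A$. View $D$ as a sum of $A$ and $O_e+B$, jump the foot on $A$ next to a curve over $e$, and move it across that curve.

(b) Build an abstract tree by the stated recipe, using the free product $H_A*H_B$ in place of $H_D$. By (1) it maps equivariantly onto $T_D$.

At a vertex of the block $T_A$, the incident edges are edges of $T_A$ and certain edges $he$ with $h\in H_A$. The images of the latter are not in $T_A$, because $e$ is not. They are distinct because edge stabilizers are trivial. The same holds for $T_B$. So the map is locally injective, hence an isomorphism, and $H_D=H_A*H_B$. ∎

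## 3. Peak reduction

In this section a *move* is an elementary move or a jump. Write $D\approx_nD'$ if $D$ and $D'$ are joined by moves through charts with at most $n$ loops.

**Proposition 5.** *Let $\mathcal O$ be an equivalence class of charts under moves, and suppose that $T_D=T$ for every $D\in\mathcal O$. If $D,D'\in\mathcal O$ have at most $n$ loops, then $D\approx_nD'$.*

*Proof.* In Steps 1–3, $D\in\mathcal O$ is any chart and $m$ is its number of loops.

**Step 1. A move that lowers the number of loops takes $D$ to $D/\lambda$ for some removable $\lambda$.**

For a merging saddle this is Lemma 2. For a death, $D=[A,e,B]$, where $A$ is the result of the move and $B$ is a constant map of a sphere. Since $A\in\mathcal O$, we have $T_A=T\supset T_B$. So the loop is removable, and $A+B$ is the chart $A$.

**Step 2. Suppose a move $D\to D'$ preserves the number of loops and $\lambda$ is removable in $D$. Then $\lambda$ is removable in $D'$, and $D/\lambda\approx_{m-1}D'/\lambda$.**

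A saddle between two arcs takes place on one side of $\lambda$ and does not change the tree of that side. Choose the feet of $D/\lambda$ outside its support. The same saddle then takes $D/\lambda$ to $D'/\lambda$.

Now let $D$ and $D'$ be sums of $E$ and $C$, with $\lambda$ in $E=[A,e,B]$. In any sum $E+C$ we may assume that the foot on $E$ lies in $h\widehat S_A$ or $h\widehat S_B$ for some $h\in H_E$. The two sides of $\lambda$ are then, respectively,
$$(hA+C,\ hB)\qquad\text{or}\qquad(hA,\ hB+C).\tag{2}$$

If $T_A\cap T_B\ne\emptyset$, then $\lambda$ is removable in every such sum, and Lemma 1 gives
$$(E+C)/\lambda\approx hA+hB+C\approx(A+B)+C.\tag{3}$$
This settles that case.

If $T_A\cap T_B=\emptyset$, the foot on $E$ lies over one of the blocks of Lemma 4(b). Whether $\lambda$ is removable, and the result of removing it up to jumps, depend only on this block. Indeed, if the block is $hT_A$, another choice of $h$ translates $hB$ in (2) by an element of $H_{hA}\le H_{hA+C}$, which fixes the other side. The choice of the sum $hA+C$ is immaterial by Lemma 1(b). Blocks $hT_B$ are treated in the same way.

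It remains to consider the case where the feet of $D$ and $D'$ lie over different blocks. The geodesic between them lies in $T_C$, so every block along it meets $T_C$. Two consecutive blocks have the form $hT_A$ and $hT_B$. Since both meet $T_C$, the loop $\lambda$ is removable in both situations in (2), and both results are $\approx hA+hB+C$. Passing from block to block proves Step 2.

**Step 3. If $\lambda\neq\mu$ are removable in $D$, then $D/\lambda\approx_{m-1}D/\mu$.**

Cut along both loops. We get placed charts $A,B,C$, where $\lambda$ joins $A$ to $B$ over an edge $e$ and $\mu$ joins $B$ to $C$ over an edge $e'$. Thus
$$D/\lambda=A+[B,e',C],\qquad D/\mu=[A,e,B]+C.$$

Suppose that $T_A\cap T_B\ne\emptyset$. Then we may take $D/\lambda=[A+B,e',C]$. By Lemma 4(a), $T_{A+B}=T_{[A,e,B]}$, and this tree meets $T_C$. So $\mu$ is removable in $D/\lambda$, with result $(A+B)+C$. By (3), $\lambda$ is removable in $D/\mu$, with the same result up to jumps. Lemma 4(a) now gives the assertion. The case $T_B\cap T_C\ne\emptyset$ is symmetric.

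Finally, suppose that $T_B$ is disjoint from both $T_A$ and $T_C$. The subtree $T_{[A,e,B]}$ contains $T_B$ and meets $T_C$, so it contains $e'$. By Lemma 4(b), $e'=he$ for some $h\in H_B$. Replacing $(A,e)$ by $(hA,he)$ describes the same chart, so we may assume $e=e'$. Lemma 1(a) then gives
$$D/\lambda\approx A+B+O_e+C\approx D/\mu.$$

**Step 4. Conclusion.**

Take a path of moves between the two given charts, and suppose that its maximal number of loops is $m>n$. Consider a maximal run $D_1,\dots,D_s$ of consecutive charts with $m$ loops. By Step 1, the preceding chart is some $D_1/\lambda$ and the following chart is some $D_s/\mu$. By Steps 2 and 3,
$$D_1/\lambda\approx_{m-1}D_s/\lambda\approx_{m-1}D_s/\mu.$$
Replacing every such run lowers the maximum. Repeat until it is at most $n$. ∎

## 4. From charts to tuples

Let $\Sigma$ be a disc with $k$ holes. Fix a base point $*$ on the outer boundary and a marked point on the boundary of each hole. Label the holes by elements of $Q$. We consider charts on $\Sigma$ that send $*$ and the marked points to the base point of the target.

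A *basis* is a system of $k$ simple arcs from $*$ to the marked points, disjoint except at $*$. Each arc determines a loop that follows the arc, circles its hole and returns. The images of these loops, ordered at $*$ and paired with the labels, form the *tuple of the basis*. By Artin's description of the braid group as a mapping class group, the tuples of all bases of a given chart form exactly one Hurwitz orbit.

A basis is *$L$-short* if each of its arcs crosses the curves at most $L$ times. The next lemma uses arc surgery in the manner of Hatcher [Ha].

**Lemma 6.** *Suppose that the boundaries of the holes cross the curves at most $N$ times in total. Suppose also that any based loop crossing the curves $c$ times has image $g$ with $|g|\le c$. Then the tuples of two $L$-short bases are joined by Hurwitz moves through tuples of length at most $3(4kL+N)$.*

*Proof.* Put the bases $(\alpha_i)$ and $(\beta_i)$ in general position. Starting from $(\alpha_i)$, we bring $\beta_1,\beta_2,\dots$ into the basis in turn. We maintain the following property. Each arc not yet replaced by a $\beta_j$ consists of two parts:

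- a possibly empty initial part, parallel to an initial segment of some $\beta_j$ and crossing none of the $\beta$'s;
- a terminal segment of one of the $\alpha$'s.

All bases that occur are therefore $2L$-short.

If the interior of $\beta_i$ meets the current basis, let $z$ be its first intersection point, counted from $*$. It lies on the terminal part of some arc $\gamma$. Replace the part of $\gamma$ before $z$ by a parallel copy of $\beta_i[*,z]$, on the side towards which $\gamma$ leaves $z$. The result is a basis with the stated property and fewer intersections with $\beta_i$. When none remain, replace the arc ending at the same hole as $\beta_i$ by $\beta_i$.

In each replacement, the new arc can be pushed off the old one except at the endpoints. In the filled-in disc, the two arcs enclose a set of consecutive other arcs. So one entry of the tuple passes some consecutive entries and is conjugated by their product, while the other entries are unchanged.

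Perform this one Hurwitz move at a time. The tuple before the replacement has length at most $4kL+N$. The moving entry is conjugated by each other entry at most once, so the total length at most triples. ∎

**Lemma 7.** *If $g\neq1$ and $g'=xgx^{-1}$ in $G$, then $|xg^m|\le\frac12(|g|+|g'|)$ for some $m\in\mathbb Z$.*

*Proof.* If $g$ is elliptic, it fixes a unique vertex $u$. Then $d(o,u)=|g|/2$ and $d(o,xu)=|g'|/2$, so $m=0$ works.

Otherwise let $t$ be the translation length of $g$, and let $u,u'$ be the projections of $o$ to the axes of $g,g'$. Choose $m$ with $d(xg^mu,u')\le t$. Then
$$|xg^m|\le d(o,u')+t+d(u,o)=\tfrac12(|g|+|g'|).\qquad∎$$

### Proof of Theorem 3

If $N=0$, all entries fix $o$ and there is nothing to prove. Assume $N\ge1$.

Entries with trivial $G$-component are central. They can be moved freely, and deleting them from a sequence of Hurwitz moves leaves a sequence of Hurwitz moves. So we may assume that there are none. Let $(g_i)$ and $(g_i')$ be the $G$-components of the two tuples.

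*Two small charts.* By Bass–Serre theory, the given tree is the dual tree of a target $(K,M)$, obtained by joining Eilenberg–MacLane spaces of the vertex groups by edges. Choose the base point to correspond to $o$. Then $|g|$ is the least number of crossings with $M$ of a loop representing $g$.

Label the holes by the $Q$-components of the first tuple and fix a basis $\alpha$. Map $\alpha$ to the base point, and map the boundary of the $i$-th hole to a loop representing $g_i$ with $|g_i|$ crossings. Compose with the standard retraction of $\Sigma$ onto the union of $\alpha$ and these boundaries. This gives a chart $f$ with at most $N$ arcs and no loops.

Some basis $\beta$ of $f$ gives the second tuple. If $\beta_i$ ends at hole $j$ and has image $x_i\in G$, then $g_i'=x_ig_jx_i^{-1}$. Twisting $\beta_i$ around that hole multiplies $x_i$ on the right by a power of $g_j$. By Lemma 7 we may assume $\sum|x_i|\le N$.

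Homotope $f$ rel $\partial\Sigma$ to a chart $f'$ in which $\beta_i$ has exactly $|x_i|$ crossings. Cutting $\Sigma$ along $\beta$ gives a disc. Since $K$ is aspherical, all loops inside this disc can be erased by a homotopy. Thus $f'$ has at most $N$ arcs and at most $N$ loops.

*Changing the target.* Let $K_H\to K$ be the covering corresponding to $H=\langle g_1,\dots,g_k\rangle$. Lift $f$, $f'$ and the homotopy to $K_H$. Let $M_0$ consist of those lifts of points of $M$ that lie in the image of **every** map $\Sigma\to K_H$ homotopic to $f$ rel boundary. From now on we use the target $(K_H,M_0)$. This can only delete curves from $f$ and $f'$.

By Lemma 3, every chart obtained from $f$ by moves is, up to a diffeomorphism, homotopic to $f$ rel boundary. It is therefore surjective on $\pi_1$ and meets every point of $M_0$. So the hypothesis of Proposition 5 holds.

The length hypothesis of Lemma 6 also holds, for the original length $|\cdot|$. Indeed, let $h\in H$. The lift of every based loop representing $h$ crosses all edges of the geodesic $[o,ho]$ in the original tree. Every map homotopic to $f$ rel boundary has such a loop in its image. So the midpoints of these edges project into $M_0$, and every based loop representing $h$ crosses $M_0$ at least $|h|$ times.

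*A bounded path.* By Proposition 5, $f\approx_Nf'$. The number of arcs is constant, so all charts on this path have at most $2N$ curves. By Lemma 3, $f$ and $f'$ are joined by elementary moves through charts with at most $4N$ curves.

Consider one of these elementary moves, supported in a disc $V$. In $\Sigma\setminus\operatorname{int}V$ the curves form at most $4N+2\le6N$ components. Using a spanning tree of their dual graph, embed in this surface a tree that joins $*$ to the marked points and crosses each component at most once. Arcs running parallel to this tree form a $6N$-short basis for the charts on both sides of the move, with the same tuple in both.

The bases $\alpha$ of $f$ and $\beta$ of $f'$ are also $6N$-short. Our identifications of charts carry bases to bases, preserving tuples and crossing numbers. Apply Lemma 6 in each chart of the path. This joins the two tuples through tuples of length at most $3(24kN+N)\le75kN$. ∎

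### Proof of Theorem 1

Put $\Delta=\sigma_1\delta$. The quotient of $B_3$ by its centre $\langle\delta^3\rangle$ is $G=\langle\delta\rangle*\langle\Delta\rangle\cong\mathbb Z/3*\mathbb Z/2$. The quotient map $X\mapsto\bar X$ and the exponent sum embed $B_3$ in $G\times\mathbb Z$.

Let $o$ be the vertex of the Bass–Serre tree fixed by $\delta$. Then $|g|$ is twice the number of letters $\Delta$ in the reduced form of $g$. Each $\sigma_i$ lies in $\langle\delta\rangle\Delta\langle\delta\rangle$. The two letters $\Delta$ in $\sigma_i\sigma_j$ cancel only if $\sigma_i\sigma_j\in\langle\delta\rangle$, which by exponent sums means $\sigma_i\sigma_j=\delta$. Hence $|\bar X|=2\ell(X)$, and Theorem 3 applies. ∎

### The upper bounds in Theorem 2

The number $\ell(X)$ is at most the word length of $X$. So the tuples in Theorem 1 have normal forms of polynomial size. Guessing one Hurwitz move at a time decides equivalence in nondeterministic polynomial space, which equals PSPACE by Savitch's theorem.

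Now suppose that $g\mathbf Xg^{-1}\sim\mathbf Y$. We show that $g$ can be chosen with $\ell(g)\le N$. It then suffices to try all such $g$ modulo the centre.

Let $P$ be the product of $\mathbf X$. Conjugation by $P$ is realized by the full twist on $k$ strands. If $P$ is not central, replace $g$ by a suitable $gP^m$ and use Lemma 7.

If $P$ is central, cyclic rotation of the tuple is a Hurwitz equivalence. Combining it with $(a,b_1,\dots,b_r)\sim(ab_1a^{-1},\dots,ab_ra^{-1},a)$ realizes conjugation by any entry, and hence by the subgroup that the entries generate. We may assume that some $X_i$ is not central, since otherwise $g=1$ works. Some $Y_j$ equals $hgX_ig^{-1}h^{-1}$ with $h\in\langle\mathbf Y\rangle$. Replace $g$ by a suitable $hgX_i^m$ and use Lemma 7 again. ∎

## 5. PSPACE-hardness

The braids $\sigma_1$ and $\sigma_2^4$ freely generate a free group, because their standard images in $SL_2(\mathbb Z)$ are conjugate over $\mathbb Q$ to Sanov's pair, up to inversion. So the braids $\sigma_2^{4j}\sigma_1\sigma_2^{-4j}$, $j\ge0$, freely generate a free group. Hurwitz moves never leave a subgroup containing the entries. It therefore suffices to prove hardness for factorizations in a free group, of variable rank, into conjugates of the free generators.

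### 5.1. Chord configurations

Let $w$ be a word in which each generator $x$ occurs exactly once with exponent $-1$. Call that occurrence the *tail* of $x$, and call the positive occurrences its *heads*. A *configuration* joins each tail by a chord to one head of the same letter, so that no two chords cross. Two configurations are *adjacent* if they differ in exactly one chord.

Given a configuration $s$, let $y_1,\dots,y_k$ be the unmatched letters from left to right. Let $a_i$ be the product of the matched letters preceding $y_i$. Put
$$F(s)=(a_1y_1a_1^{-1},\dots,a_ky_ka_k^{-1}).$$
The product of all matched letters is $1$, so $F(s)$ is a factorization of $w$. The next lemma is a simple instance of the approach of [O2] and [MP].

**Lemma 8.** *$F(s)\sim F(s')$ if and only if $s$ and $s'$ are joined by a chain of adjacent configurations.*

*Proof.* Suppose that $s$ and $s'$ differ only in matching the tail of $x$ to heads at positions $q<q'$, respectively. No other chord separates any two of these three positions. So the matched letters strictly between $q$ and $q'$ have product $1$ or $x^{-1}$, which commutes with $x$.

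Let $u$ be the entry of $F(s')$ at $q$, and let $u_1,\dots,u_r$ be its entries between $q$ and $q'$. Then $F(s)$ is obtained by replacing $(u,u_1,\dots,u_r)$ with $(uu_1u^{-1},\dots,uu_ru^{-1},u)$. This is a sequence of Hurwitz moves.

For the converse, associate to $s$ a chart whose target is a bouquet of circles. The outer boundary reads $w$. Next to each unmatched head there is a hole whose boundary reads that letter. The curves are the chords and short arcs joining the unmatched heads to their holes. A basis running along the outer boundary, on the inner side of the holes, gives $F(s)$.

If $F(s)\sim F(s')$, some basis of the first chart gives $F(s')$. Carry it to the chosen basis of the second chart by a diffeomorphism fixing the outer boundary. Corresponding holes read the same letter. The images of corresponding arcs differ by an element centralizing that letter, hence by a power of it, and twisting around the holes removes the difference. The charts are then homotopic rel boundary, so they are joined by elementary moves.

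In every chart on this path, co-orientations force the arc starting at the tail of $x$ to end at a head of $x$. These arcs are disjoint, so they define a configuration. An elementary move involves only one letter, so it changes at most one chord. ∎

### 5.2. The reduction

We use the following theorem of Hearn and Demaine [HD]. Take a cubic graph with edge weights in $\{1,2\}$. Call an orientation *legal* if every vertex has incoming weight at least $2$. It is PSPACE-complete to decide whether two given legal orientations are joined by single-edge reversals through legal orientations.

Encode orientations by vectors $v\in\{0,1\}^n$. Let $J_i$ be the set of other edges sharing a vertex with edge $i$, so that $1\le|J_i|\le4$. A *permit for $i$* is an assignment $\rho\in\{0,1\}^{J_i}$ under which the conditions at both ends of edge $i$ hold for both values of $v_i$. In a legal orientation, edge $i$ can be reversed exactly when $v|_{J_i}$ is a permit.

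Put $w=w_1\cdots w_n$, where
$$w_i=x_i\,P_i^1\,z_i\,x_i^{-1}\,P_i^0\,z_i\,x_i\,z_i^{-1}.$$
The words $P_i^b$ are initially empty and are filled as follows.

For each $i$ and each permit $\rho$ for $i$, list $J_i$ as $j_1,\dots,j_r$ in the cyclic order $i+1,\dots,n,1,\dots,i-1$. Put $y_0=z_i$ and take new letters $y_1,\dots,y_{r-1}$. Append to $P_{j_t}^{\rho(j_t)}$ the word
$$b_t=y_t\,y_{t-1}\,y_t^{-1}\quad(t<r),\qquad b_r=y_{r-1}.$$
In $b_t$, call the occurrence of $y_{t-1}$ a *far head* and the positive occurrence of $y_t$ a *near head*. Each $i$ has at most $16$ permits, so $w$ has length $O(n)$.

For $v\in\{0,1\}^n$, define a configuration $s(v)$ as follows.

- Every new letter $y_t$, $t\ge1$, uses its near head.
- If $v_i=0$, then $x_i$ uses its left head and $z_i$ uses its right head in $w_i$.
- If $v_i=1$, then $x_i$ uses its right head and $z_i$ uses its left head in $w_i$.

These chords do not cross. The chord of $x_i$ covers $P_i^{1-v_i}$, while neither the chord of $x_i$ nor that of $z_i$ covers $P_i^{v_i}$.

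**Lemma 9.** *Legal orientations $v,v'$ are joined by legal reversals if and only if $s(v)$ and $s(v')$ are joined by a chain of adjacent configurations.*

*Proof.* Suppose edge $i$ can be reversed in $v$, and take the letters belonging to the permit $\rho=v|_{J_i}$. Switch $y_{r-1},\dots,y_1,y_0$, in this order, to their far heads in $b_r,\dots,b_1$.

When each new chord is drawn, its endpoints are covered by none of the remaining chords of $s(v)$. The new chords do not cross one another, because their endpoints occur in consecutive pairs in cyclic order. So every step gives a configuration.

The chord of $z_i=y_0$ now leaves $w_i$ from its last letter, so the chord of $x_i$ can be switched. Then switch $z_i$ to its new head in $w_i$, and return $y_1,\dots,y_{r-1}$, in this order, to their near heads. We reach the configuration of the reversed orientation.

Conversely, read a vector $v$ from any configuration using the chords of the $x_i$. Consider a step that switches $x_i$. Each of the two chords of $z_i$ inside $w_i$ crosses one of the two chords of $x_i$. So during this step $z_i$ uses the far head belonging to some permit $\rho$.

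If $y_{t-1}$ uses its head in $b_t$ and $t<r$, then $y_t$ cannot use its near head. By induction, all far heads belonging to $\rho$ are in use. Thus, for each $j\in J_i$, some chord joins a letter of $P_j^{\rho(j)}$ to a letter outside $w_j$. The chord of $x_j$ therefore does not cover $P_j^{\rho(j)}$, which means that $v_j=\rho(j)$. So every change of $v$ along a chain starting at a legal orientation is a legal reversal. ∎

The factorizations $F(s(v))$ and $F(s(v'))$, and their images in $B_3$, are computable in polynomial time. These images are quasipositive factorizations of the same braid. Lemmas 8 and 9 complete the proof of Theorem 2. ∎

## 6. Two consequences

**Other groups.** Hurwitz equivalence, with entries given as words, is PSPACE-complete in each of the following groups:

- non-abelian free groups of finite rank;
- $PSL_2(\mathbb Z)$ and $SL_2(\mathbb Z)$;
- groups of non-trivial torus knots;
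- Artin groups of type $I_2(m)$, $m\ge3$.

Indeed, the quotient by the centre and the abelianization embed each of these in a group $G\times Q$, where $G$ is a free product of finitely many cyclic groups. For such $G$, word length is bounded by an affine function of $|\cdot|$, so Theorem 3 gives the upper bound. Each group contains a non-abelian free subgroup, so Section 5 gives the lower bound.

**The monodromy group is not a complete invariant.** The inequivalent factorizations in Degtyarev's exponential families [De] are distinguished by the subgroups they generate. This is not possible in general. Apply Lemma 8 to
$$w=xzx^{-1}zxz^{-1}\,yyxzy^{-1}.$$
The chord of $y$ always covers the last heads of $x$ and $z$, so the chords of $x$ and $z$ can never move. Hence
$$(xzx^{-1},\ zxz^{-1},\ y,\ yxy^{-1},\ yzy^{-1})\not\sim(x,\ zx^{-1}zxz^{-1},\ y,\ yxy^{-1},\ yzy^{-1}).$$
Yet the corresponding quasipositive factorizations in $B_3$ have the same product, generate the same subgroup, and have the same multiset of conjugacy classes in that subgroup.
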